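\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{de}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{\bf On co-edge-regular graphs cospectral with clique extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ge and Koolen found co-edge-regular graphs of level at least $3$ that have the spectrum of a clique extension of a Latin Square graph. We give a short proof of their theorem. One orthogonal change of basis, applied to the equation of a strongly regular graph, yields the spectrum, the co-edge-regularity and the level together. The same argument shows that neither the divisibility condition nor the prime power condition is needed for such graphs to exist.
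\end{abstract}

\section{Introduction}
Terminology that is not explained here can be found in Section~\ref{prel} or in \cite{BVM,GR}.

By a theorem of Neumaier \cite{N79}, a sufficiently large connected strongly regular graph with a given smallest eigenvalue $-m\le -2$ is complete multipartite, a Latin Square graph or a Steiner graph. Clique extensions of graphs of the last two kinds are co-edge-regular with four distinct eigenvalues. They have level $2$, where the \emph{level} is the number of values taken by the number of common neighbours of two adjacent vertices. For $m=2$ these extensions are recognized by their spectrum.

\begin{thm}[{cf. \cite[Theorem 1.1]{HKR} and \cite[Theorem 1]{TKX}}]\label{rigid}
Fix $s\ge2$, and let $G$ be a square grid or a triangular graph of sufficiently large order. Then every co-edge-regular graph cospectral with the $s$-clique extension of $G$ is isomorphic to that extension.
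\end{thm}

Ge and Koolen showed that this fails for other Latin Square graphs, and so refuted a conjecture from \cite{TKX}.

\begin{thm}[{cf. \cite[Theorem 1.5]{GK}}]\label{GK}
Suppose that $s$ is a positive multiple of a prime power $q$. Then, for infinitely many $n$, some co-edge-regular graph of level at least $3$ is cospectral with the $s$-clique extension of every Latin Square graph $LS_{q+1}(qn)$. In particular, this graph has exactly four distinct eigenvalues.
\end{thm}

Their examples are the twisted Latin Square graphs and their clique extensions. The proof in \cite{GK} determines the local graphs, counts walks of lengths two and three for each type of pair of vertices, and then recovers the spectrum from a characterization of co-edge-regular graphs with four eigenvalues.

The closest later work is by Van Dam, Ge and Koolen \cite{DGK}. They apply the switching of Wang, Qiu and Hu \cite{WQH} to $2$-clique extensions of Latin Square graphs and Steiner graphs that contain a plane of order $q$, and reach level at least $q+2$. There cospectrality comes from checking the switching conditions, while common neighbours are counted separately, layer by layer. Abiad and Ge \cite{AG} switch in one layer of an $s$-clique extension for arbitrary $s$, and give conditions under which the isomorphism type changes. For level $2$, a classification was obtained by O \cite{O}.

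We prove Theorem~\ref{GK} in the following form, where $q$ need not divide $s$.

\begin{thm}\label{main}
Let $q$ be a prime power, and let $s,n\ge2$ be integers such that an orthogonal array $OA(n,q+1)$ exists. Then some co-edge-regular graph of level at least $3$ is cospectral with the $s$-clique extension of every $LS_{q+1}(qn)$, and it has exactly four distinct eigenvalues.
\end{thm}

Every prime $n\ge q$ is admissible, so Theorem~\ref{GK} follows. The construction is essentially that of \cite{GK}; our contribution is the proof. Let $A$ be the adjacency matrix of a clique extension of a strongly regular graph. Then $(A+I)^2$ is a linear combination of $J$, $A+I$ and the matrix $K$ that records which vertices are copies of the same vertex. This relation survives every orthogonal change of basis that fixes the all-ones vector. So the matrix that proves cospectrality also gives all numbers of common neighbours: they can be read from the image of $K$. No local graphs, switching conditions or counts in the new graph are required. Apart from linear algebra, we use only the textbook parameters and spectrum of Latin Square graphs.

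Combined with two classical existence theorems for designs, the same observation shows that the case $m=2$ of Theorem~\ref{rigid} is the only exception.

\begin{thm}\label{all}
Let $m\ge3$ and $s\ge2$ be integers. There are infinitely many Latin Square graphs, and infinitely many Steiner graphs, with smallest eigenvalue $-m$ whose $s$-clique extension is cospectral with a co-edge-regular graph of level at least $3$.
\end{thm}

Section~\ref{prel} fixes the notation. Section~\ref{crit} turns the observation above into a criterion for co-edge-regularity, and Section~\ref{twist} deduces Theorem~\ref{main}. Section~\ref{refl} proves Theorem~\ref{all} and is not needed for Theorems~\ref{GK} and~\ref{main}.

\section{Definitions and Preliminaries}\label{prel}
\subsection{Graphs}
Graphs are finite and simple, and $A(G)$ is the adjacency matrix of $G$. We write $I$, $J$ and $\one$ for the identity matrix, the all-ones matrix and the all-ones vector, and $[s]=\{1,\dots,s\}$. The number of common neighbours of distinct vertices $x,y$ is written $\lambda(x,y)$ if they are adjacent and $\mu(x,y)$ if they are not. A regular graph is \emph{co-edge-regular} with parameter $\mu$ if $\mu(x,y)$ always equals $\mu$. If it has valency $k$ and moreover $\lambda(x,y)$ always equals $\lambda$, it is \emph{strongly regular} with parameters $k,\lambda,\mu$.

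The \emph{$s$-clique extension} of $G$ is the graph on $V(G)\times[s]$ with adjacency matrix $(A(G)+I)\otimes J_s-I$. Each eigenvalue $\theta$ of $G$ gives an eigenvalue $s(\theta+1)-1$ of the extension, and its other eigenvalues equal $-1$.

\subsection{Orthogonal arrays}
Let $m\ge2$. An \emph{orthogonal array} $OA_s(n,m)$ is an $m\times sn^2$ array on $n$ symbols in which any two rows show every ordered pair of symbols exactly $s$ times. Columns in different positions count as distinct, even if their entries coincide. We write $x_i$ for the entry of column $x$ in row $i$, and $\alpha(x,y)$ for the number of rows in which $x$ and $y$ agree. If $s=1$, we write $OA(n,m)$; in this case $\alpha(x,y)\le1$ for $x\ne y$.

The \emph{product} of an $OA(n,m)$ and an $OA(n',m)$ has a column $(c,x)$ for each column $c$ of the first and each column $x$ of the second, with entry $(c_i,x_i)$ in row $i$. It is an $OA(nn',m)$.

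For a prime power $q$, let $\mathcal L_q$ be the array with a column for each polynomial $f=at+b\in\F_q[t]$, having entry $f(i)$ in row $i\in\F_q$ and entry $a$ in row $\infty$. Any two entries determine $f$, so $\mathcal L_q$ is an $OA(q,q+1)$. A non-zero $f$ has exactly one zero entry, so \emph{two distinct columns of $\mathcal L_q$ agree in exactly one row}. Deleting rows from $\mathcal L_p$ gives an $OA(p,m)$ for every prime $p\ge m-1$.

\subsection{Latin Square graphs}
The \emph{Latin Square graph} $LS_m(N)$ of an $OA(N,m)$ has the columns as vertices, two of them being adjacent if they agree in some row. For $N\ge m\ge2$ it is connected, non-complete and strongly regular with $\mu=m(m-1)$. Its eigenvalues are $m(N-1)$, $N-m$ and $-m$, with multiplicities $1$, $m(N-1)$ and $(N-1)(N-m+1)$; see \cite[Section 10.4]{GR}. Hence the spectrum of its $s$-clique extension depends only on $N$, $m$ and $s$. For $s\ge2$ it consists of exactly four distinct values,
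\begin{equation}\label{four}
sm(N-1)+s-1\;>\;s(N-m+1)-1\;>\;-1\;>\;-s(m-1)-1.
\end{equation}

\section{A criterion for co-edge-regularity}\label{crit}

\begin{lem}\label{key}
Let $G$ be a connected non-complete strongly regular graph with parameters $k,\lambda,\mu$, and put
\[
M:=(A(G)+I)\otimes J_s,\qquad K:=I\otimes J_s.
\]
Let $R$ be an orthogonal matrix such that $R\one=\one$ and $RMR^\top=A(H)+I$ for some graph $H$. Suppose that $K':=RKR^\top$ vanishes on all pairs of distinct non-adjacent vertices of $H$. Then $H$ is cospectral with the $s$-clique extension of $G$ and co-edge-regular with parameter $s\mu$. Its level is the number of values that $K'$ takes on the edges of $H$.
\end{lem}

\begin{proof}
Put $M':=RMR^\top$. Cospectrality is immediate, and $H$ is regular because $M'\one=s(k+1)\one$. Strong regularity of $G$ says that
\[
(A(G)+I)^2=\mu J+(\lambda+2-\mu)(A(G)+I)+\delta I,\qquad \delta:=k-\lambda-1.
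\]
Here $\delta>0$, since $G$ has an induced path on three vertices. Take the Kronecker product with $J_s^2=sJ_s$ and conjugate by $R$. This gives
\[
(M')^2=s\mu J+s(\lambda+2-\mu)M'+s\delta K'.
\]
At a pair of distinct non-adjacent vertices of $H$ this reads $\mu(x,y)=s\mu$. At an edge it reads $\lambda(x,y)+2=s(\lambda+2)+s\delta K'_{xy}$.
\end{proof}

\section{On a construction of Ge and Koolen}\label{twist}
Throughout this section $q$ is a prime power, $s,n\ge2$, and $\mathcal O$ is a fixed $OA(n,q+1)$. The rows of all arrays are indexed by $\F_q\cup\{\infty\}$. The next definition follows \cite[Section 5]{GK}, with an arbitrary orthogonal array in place of the special planes of $\F_q^3$ used there.

\begin{de}
Let $\mathcal A$ be an $OA_s(q,q+1)$ with symbol set $\F_q$. The vertices of the graph $\Gamma(\mathcal A)$ are the pairs $(c,x)$, where $c$ is a column of $\mathcal O$ and $x$ is a column of $\mathcal A$. Distinct vertices $(c,x)$ and $(d,y)$ are adjacent if $c=d$, or if $c_i=d_i$ and $x_i=y_i$ for some row $i$.
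\end{de}

Let $E_i$ be the $(0,1)$-matrix of the relation $x_i=y_i$ on the columns of $\mathcal A$. Let $F_i$ be the $(0,1)$-matrix of the relation ``$c\ne d$ and $c_i=d_i$'' on the columns of $\mathcal O$. The $F_i$ have disjoint supports, so
\begin{equation}\label{adj}
A(\Gamma(\mathcal A))+I=I\otimes J+\sum_i F_i\otimes E_i.
\end{equation}

Up to a change of basis, the $E_i$ do not depend on $\mathcal A$. This is an instance of the standard fact that a Gram matrix determines a family of vectors up to isometry. That fact also underlies the design switching of Ihringer and Simoens \cite{IS}; see also Godsil and McKay \cite{GM}.

\begin{lem}\label{gram}
Let $\mathcal A$ and $\mathcal A'$ be two arrays $OA_s(q,q+1)$, with matrices $E_i$ and $E_i'$. Then there is an orthogonal matrix $Q$ such that $Q\one=\one$ and $QE_iQ^\top=E'_i$ for all $i$.
\end{lem}

\begin{proof}
Let $\chi_{i,a}\in\mathbb R^{sq^2}$ be the characteristic vector of the positions of the symbol $a$ in row $i$ of $\mathcal A$, and define $\chi'_{i,a}$ likewise. The inner product of $\chi_{i,a}$ and $\chi_{j,b}$ is $s$ if $i\ne j$, is $sq$ if $(i,a)=(j,b)$, and is $0$ otherwise. The same holds for $\mathcal A'$. Hence $\chi_{i,a}\mapsto\chi'_{i,a}$ defines a linear isometry between the two spans, which extends to an orthogonal map $Q$ of $\mathbb R^{sq^2}$. Now use $\one=\sum_a\chi_{i,a}$ and $E_i=\sum_a\chi_{i,a}\chi_{i,a}^\top$, and the same identities for $\mathcal A'$.
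\end{proof}

\begin{pro}\label{gamma}
Let $\mathcal A'$ be any $OA_s(q,q+1)$. Then $\Gamma(\mathcal A')$ is co-edge-regular and cospectral with the $s$-clique extension of every $LS_{q+1}(qn)$. Its level is the cardinality of
\[
S(\mathcal A'):=\{1\}\cup\{\alpha(x,y)\mid x,y \text{ are distinct columns of }\mathcal A'\}.
\]
\end{pro}

\begin{proof}
Let $G$ be the graph $LS_{q+1}(qn)$ of the product of $\mathcal O$ and $\mathcal L_q$; note that $qn\ge q+1$. Let $\mathcal A$ be $\mathcal L_q$ with each column taken $s$ times. Two columns of $\mathcal A$ agree in all $q+1$ rows if they are copies of the same column, and in exactly one row otherwise. Therefore $\Gamma(\mathcal A)$ is the $s$-clique extension of $G$, and the matrices of Lemma~\ref{key} are
\[
M=I\otimes J+\sum_iF_i\otimes E_i,\qquad K=\frac1q\,I\otimes\Big(\sum_iE_i-J\Big).
\]
Take $Q$ from Lemma~\ref{gram} and put $R:=I\otimes Q$, so that $R\one=\one$. Conjugation by $R$ replaces each $E_i$ by $E'_i$ in these two expressions and changes nothing else. Thus $RMR^\top=A(\Gamma(\mathcal A'))+I$ by \eqref{adj}, and
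\[
K'_{(c,x),(d,y)}=\begin{cases}(\alpha(x,y)-1)/q&\text{if }c=d,\\ 0&\text{if }c\ne d,\end{cases}
\]
with $\alpha$ taken in $\mathcal A'$. All pairs of distinct vertices with $c=d$ are edges, and as $n\ge2$ so are some pairs with $c\ne d$. Hence $K'$ vanishes on non-adjacent pairs and takes $|S(\mathcal A')|$ values on edges. Lemma~\ref{key} completes the proof.
\end{proof}

It remains to choose $\mathcal A'$. We permute the lines of one parallel class in one copy of the affine plane, much as in \cite{DGK}.

\begin{proof}[Proof of Theorem~\ref{main}]
Place $s$ copies of $\mathcal L_q$ side by side, and add $1$ to every entry in row $\infty$ of the last copy. Each copy is still an $OA(q,q+1)$, so the result $\mathcal A'$ is an $OA_s(q,q+1)$. Compare the zero column of the first copy with the columns $f=1$ and $f=-t$ of the last copy. It agrees with the former in no row, and with the latter exactly in the rows $0$ and $\infty$. So $\{0,1,2\}\subseteq S(\mathcal A')$, and $\Gamma(\mathcal A')$ has the required properties by Proposition~\ref{gamma} and \eqref{four}.
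\end{proof}

Proposition~\ref{gamma} also gives the exact levels obtained in \cite{GK} when $q$ divides $s$. Take a column for each $f\in\F_q[t]$ of degree at most $2$, with $f(i)$ in row $i$ and the coefficient of $t^2$ in row $\infty$. Any two rows are independent linear forms in $f$, so this is an $OA_q(q,q+1)$. A non-zero column has at most two zero entries; an irreducible quadratic has none, and $f=t$ has two. Let $\mathcal A'$ consist of $s/q$ copies of this array. Then $S(\mathcal A')$ is $\{0,1,2\}$ if $s=q$ and $\{0,1,2,q+1\}$ if $s>q$, so the level is $3$ or $4$, respectively. For $s=q$, the graph $\Gamma(\mathcal A')$ is a twisted Latin Square graph $TLS(q,n)$ of \cite{GK}.

\section{A construction without finite planes}\label{refl}
In this section $q\ge2$ is any integer and $m=q+1$. Consider a family of $m$-sets, called \emph{blocks}, any two of which share at most one point. Its \emph{block graph} joins two blocks when they meet. A Latin Square graph is a block graph, once a column $c$ is identified with the set of pairs $(i,c_i)$. If there are $v$ points and any two of them lie in a block, the family is a $2$-$(v,m,1)$ design and its block graph is a \emph{Steiner graph}. For large $v$ this graph is connected, non-complete and strongly regular with smallest eigenvalue $-m$; see \cite{BVM}.

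\begin{de}
A \emph{double pencil} consists of a set $P$ of $q^2$ points, two further points $p_0,p_1$, and two sets $C_0,C_1$ of $q$ blocks each, such that the blocks of $C_j$ contain $p_j$ and partition $P$ once $p_j$ is removed.
\end{de}

We apply Lemma~\ref{key} with a reflection. The operation on the graph is a Wang--Qiu--Hu switching \cite{WQH} in one layer, as in \cite{AG,DGK}.

\begin{pro}\label{pencil}
Suppose that a family of blocks contains a double pencil, and that its block graph $G$ is connected, non-complete and strongly regular. Then for every $s\ge2$ the $s$-clique extension of $G$ is cospectral with a co-edge-regular graph of level at least $3$.
\end{pro}

\begin{proof}
The $q$ points that a block of $C_0$ has in $P$ lie on $q$ different blocks of $C_1$, so $C:=C_0\cup C_1$ is a clique. A block $b\notin C$ has exactly $\sum_{c\in C_j}|b\cap c|=|b\cap P|+q\,|b\cap\{p_j\}|$ neighbours in $C_j$. Let $f$ be the vector that is $1$ on $C_0$, $-1$ on $C_1$ and $0$ elsewhere. It follows that $(A(G)+I)f=qg$ for a $(0,\pm1)$-vector $g$ that vanishes on $C$. As $|C_0|=|C_1|=q$, blocks $b$ and $c$ are adjacent if $f(c)g(b)=1$, and non-adjacent if $f(c)g(b)=-1$.

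Let $e_1\in\mathbb R^s$ be the first unit vector. The vectors
\[
u:=f\otimes e_1,\qquad w:=g\otimes\one,\qquad z:=f\otimes(\one-e_1)
\]
have disjoint supports, and in the notation of Lemma~\ref{key} we have $Mu=qw$ and $(K-I)u=z$. Since $u^\top u=2q$ and $u^\top\one=0$, the matrix $R:=I-\frac1q uu^\top$ is orthogonal and fixes $\one$. Expanding gives
\[
RMR^\top=M-uw^\top-wu^\top,\qquad K'=K-\tfrac1q\,(uz^\top+zu^\top).
\]
By the last sentence of the first paragraph, $RMR^\top$ is a $(0,1)$-matrix. It is symmetric with unit diagonal, so it equals $A(H)+I$ for a graph $H$. The sets $C\times[s]$ and $\{b\}\times[s]$, $b\notin C$, are still cliques in $H$, and $K'$ vanishes on every pair that lies in none of them. Finally, let $c,d\in C_0$ be distinct. On the edges from $(c,1)$ to $(c,2)$, $(d,1)$ and $(d,2)$, the matrix $K'$ takes the distinct values $1-\frac1q$, $0$ and $-\frac1q$. Now apply Lemma~\ref{key}.
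\end{proof}

Double pencils are supplied by two known results. The first says that finite mutually orthogonal partial Latin squares embed in finite mutually orthogonal Latin squares. We state it for arrays, where two rows index the cells and each other row gives a square.

\begin{thm}[{Lindner \cite{L76}}]\label{lindner}
A finite array with $m\ge3$ rows, in which any two columns agree in at most one row, can be extended to an $OA(N,m)$ for some $N$ by adding symbols and columns.
\end{thm}

\begin{thm}[{Wilson \cite{W76}}]\label{wilson}
Let $\Delta$ be a graph with $e\ge1$ edges. For all sufficiently large $v\equiv1\pmod{2e}$, the edges of the complete graph on $v$ vertices can be partitioned into copies of $\Delta$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{all}]
Put $q=m-1$ and index $m$ rows by $\mathbb Z_q\cup\{\infty\}$. For $j\in\{0,1\}$ and $a\in\mathbb Z_q$, take the column with entry $j$ in row $\infty$ and entry $a+ij$ in row $i\in\mathbb Z_q$. Any two of these $2q$ columns agree in exactly one row. As blocks they form a double pencil, with $P=\mathbb Z_q\times\mathbb Z_q$ and $p_j=(\infty,j)$.

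By Theorem~\ref{lindner} these columns lie in some $OA(N,m)$. For each prime $p\ge m$, form its product with an $OA(p,m)$. Pairing our $2q$ columns with one fixed column of the second factor gives a double pencil in an $OA(Np,m)$, and $Np\ge m$.

Next, let $\Delta$ be the edge-disjoint union of the complete graphs on our $2q$ blocks. By Theorem~\ref{wilson}, for infinitely many $v$ there is a $2$-$(v,m,1)$ design that contains a double pencil. In both cases Proposition~\ref{pencil} applies.
\end{proof}

Section~\ref{twist} attains level exactly $3$ when $s=m-1$ is a prime power. This leaves the following question.

\begin{problem}
For which pairs $(m,s)$ are there infinitely many $N$ such that the $s$-clique extension of $LS_m(N)$ is cospectral with a co-edge-regular graph of level exactly $3$?
\end{problem}

\begin{thebibliography}{99}
\bibitem{AG} A. Abiad and H.-J. Ge. Wang--Qiu--Hu switching and isomorphism. arXiv:2606.13510, 2026.

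\bibitem{BVM} A. E. Brouwer and H. Van Maldeghem. \emph{Strongly Regular Graphs}. Cambridge University Press, 2022.

\bibitem{DGK} E. R. van Dam, H.-J. Ge and J. H. Koolen. Co-edge-regular graphs with four eigenvalues and unbounded coherent rank. arXiv:2606.19981, 2026.

\bibitem{GK} H.-J. Ge and J. H. Koolen. On co-edge-regular graphs with 4 distinct eigenvalues. \emph{Electron. J. Combin.}, 32(3):P3.55, 2025. Numbering as in arXiv:2503.12025.

\bibitem{GM} C. D. Godsil and B. D. McKay. Constructing cospectral graphs. \emph{Aequationes Math.}, 25:257--268, 1982.

\bibitem{GR} C. Godsil and G. Royle. \emph{Algebraic Graph Theory}. Springer, 2001.

\bibitem{HKR} S. Hayat, J. H. Koolen and M. Riaz. A spectral characterization of the $s$-clique extension of the square grid graphs. \emph{European J. Combin.}, 76:104--116, 2019.

\bibitem{IS} F. Ihringer and R. Simoens. Design switching on graphs. arXiv:2508.11523, 2025.

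\bibitem{L76} C. C. Lindner. Embedding orthogonal partial Latin squares. \emph{Proc. Amer. Math. Soc.}, 59:184--186, 1976.

\bibitem{N79} A. Neumaier. Strongly regular graphs with smallest eigenvalue $-m$. \emph{Arch. Math. (Basel)}, 33:392--400, 1979.

\bibitem{O} S. O. Co-edge-regular graphs with two $\lambda$-values and four distinct eigenvalues. arXiv:2611.21664, 2026.

\bibitem{TKX} Y.-Y. Tan, J. H. Koolen and Z.-J. Xia. A spectral characterization of the $s$-clique extension of the triangular graphs. \emph{Discuss. Math. Graph Theory}, 40:663--676, 2020.

\bibitem{WQH} W. Wang, L. Qiu and Y. Hu. Cospectral graphs, GM-switching and regular rational orthogonal matrices of level $p$. \emph{Linear Algebra Appl.}, 563:154--177, 2019.

\bibitem{W76} R. M. Wilson. Decompositions of complete graphs into subgraphs isomorphic to a given graph. In \emph{Proceedings of the Fifth British Combinatorial Conference}, Congr. Numer. XV, pages 647--659, 1976.
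\end{thebibliography}
\end{document}
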